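\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, dsfont}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{\mathcal A}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Inv}{\mathcal M}
\newcommand{\sub}{\varrho}
\newcommand{\bbo}{\mathds{1}}

\title[Unique ergodicity without natural lengths]{\bf Unique ergodicity, with or without natural lengths, for substitutions on compact alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

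\begin{document}

\keywords{substitutions, infinite alphabets, positive operators, unique ergodicity}
\subjclass[2020]{37B10, 37A25, 47B65, 52C23}

\begin{abstract}
For an irreducible substitution on a compact Hausdorff alphabet, Walton proved that the normalised substitution operator is strongly power convergent precisely when the subshift is uniquely ergodic and there is a natural length function (NLF). He asked for a characterisation of unique ergodicity alone, and whether it forces an NLF. We characterise each of the two properties separately, and give a primitive substitution on the one-point compactification of the natural numbers which is uniquely ergodic but has no NLF. For primitive substitutions on alphabets with \(1 \leq m < \infty\) accumulation points, we prove that the number of ergodic measures is either at most \(m\) or infinite, that the bound is sharp, and that the lengths of superwords decide which alternative holds. With one accumulation point, unique ergodicity is equivalent to uniform convergence of the ratios of successive superword lengths to a constant. We also show that Walton's non-uniquely ergodic example has a continuum of ergodic measures.
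\end{abstract}

\maketitle

\section{Introduction}

The ergodic theory of a substitution on a finite alphabet rests on the Perron--Frobenius Theorem. For a primitive substitution, one leading eigenvector of the substitution matrix gives the letter frequencies of the unique invariant measure, and the other gives tile lengths which make the substitution self-similar. This paper is about how far these two conclusions separate for a continuous substitution \(\sub\) on a compact Hausdorff alphabet \(\A\), with subshift \(X \subseteq \A^\Z\). We work in the framework of Ma\~{n}ibo, Rust and Walton \cite{MRW25}. For related theories, see \cite{FS14} on tilings of infinite local complexity and \cite{Fer06,DFMV24} on countable alphabets without a compact topology.

Either conclusion can fail for a primitive substitution. Durand, Ormes and Petite \cite{DOP18} found constant length examples on a Cantor alphabet which are not uniquely ergodic. More recently, Walton \cite[Theorem 4.1]{Wal26} showed that
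\begin{equation}\label{eq:Walton}
0 \mapsto 1, \qquad 1 \mapsto 2, \qquad a \mapsto 0 \ (a-2) \ (a+1) \quad (2 \leq a \leq \infty),
\end{equation}
on the one-point compactification \(\N_\infty = \N_0 \cup \{\infty\}\), is not uniquely ergodic and has no natural length function (NLF). An NLF is a positive eigenvector of the substitution operator \(M\) on \(E = C(\A)\), where \((Mf)(a)\) is the sum of \(f\) over the letters of \(\sub(a)\).

Let \(r\) be the spectral radius of \(M\), and \(T = M/r\). Completing a result of \cite{MRW25}, Walton's main theorem \cite[Theorem 1.1]{Wal26} says that, for irreducible \(\sub\), the powers of \(T\) converge strongly if and only if \(X\) is uniquely ergodic \emph{and} \(\sub\) has an NLF. For primitive \(\sub\) with a `weak coincidence' (for instance, if \(\A\) has an isolated point), he also shows \cite[Theorem 1.2]{Wal26} that strong power convergence, quasi-compactness and the existence of an NLF are each equivalent to \(\inf_n d_n > 0\), where
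\[
d_n \coloneqq \frac{\min_{a \in \A} \# \sub^n(a)}{\max_{a \in \A} \# \sub^n(a)} .
\]
He leaves open the problem of characterising unique ergodicity by itself, and suggests that it might imply the existence of an NLF, or that \(\inf_n d_n > 0\).

Our first result splits Walton's equivalence into a criterion for each property. Write \(K'\) for the cone of positive measures on \(\A\), and \(D \coloneqq \bigcap_n (M')^n K'\) for the `core' of the dual operator \(M'\).

\begin{theorem}\label{thm:general}
Let \(\sub\) be irreducible. The number of ergodic measures of \(X\), taken in \(\N \cup \{\infty\}\), is the dimension of the linear span of \(D\). Moreover:
\begin{enumerate}
\item \(X\) is uniquely ergodic if and only if, for each \(f \in E\), the functions \(M^n f / M^n \bbo\) converge uniformly to a constant;
\item \(\sub\) has an NLF if and only if \(\inf_n d_n > 0\);
\item \(T\) is strongly power convergent if and only if \(X\) is uniquely ergodic and \(\inf_n d_n > 0\).
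\end{enumerate}
\end{theorem}

Part (2) removes both primitivity and the weak coincidence from the corresponding equivalence in \cite{Wal26}. The count of measures adapts a familiar idea, that of describing invariant measures by consistent sequences of supertile frequencies; see \cite{FS14} and \cite[Section 5]{MRW25}, and \cite{BKMS10,BKKW24} for Bratteli diagrams. In particular, the core of a finite matrix plays this role in \cite{BKMS10}. The version here needs neither recognisability nor an NLF.

The two properties really are independent. The examples of \cite{DOP18} have an NLF without being uniquely ergodic. For the reverse, it is enough to insert one letter into \eqref{eq:Walton}.

\begin{theorem}\label{thm:example}
The substitution on \(\N_\infty\) given by
\begin{equation}\label{eq:critical}
0 \mapsto 1, \qquad 1 \mapsto 0 \ 2, \qquad a \mapsto 0 \ (a-2) \ (a+1) \quad (2 \leq a \leq \infty)
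\end{equation}
is primitive and its subshift is uniquely ergodic. However, \(d_n \leq 6/(n+6)\) for all \(n\), so it has no NLF and \(T\) is not strongly power convergent.
\end{theorem}

Both of the suggested implications therefore fail, and \(\inf_n d_n > 0\) is too strong a growth condition to characterise unique ergodicity. Our main result finds the right condition on \(\N_\infty\), as a case of a dichotomy for the alphabets studied in \cite[Section 5]{Wal26}.

\begin{theorem}\label{thm:main}
Let \(\sub\) be a primitive substitution on an alphabet with exactly \(m\) accumulation points, where \(1 \leq m < \infty\). The following are equivalent:
\begin{enumerate}
\item \(X\) has finitely many ergodic measures;
\item \(X\) has at most \(m\) ergodic measures;
\item for some \(q \in \N\), we have \(\# \sub^{n+q}(a) / \# \sub^n(a) \to r^q\) as \(n \to \infty\), uniformly in \(a \in \A\).
\end{enumerate}
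If \(m = 1\), then \(X\) is uniquely ergodic if and only if (3) holds with \(q = 1\). For any \(m\), a sufficient condition for unique ergodicity is
\begin{equation}\label{eq:recurrent}
\sum_{n=0}^\infty r^{-n} \min_{a \in \A} \# \sub^n(a) = \infty .
\end{equation}
\end{theorem}

The bound in (2) is attained for every \(m\) (Example \ref{ex:sharp}). Unique ergodicity is known to force all letters to grow at the same exponential rate \cite[Proposition 3.6]{Wal26}. That weaker condition cannot replace (3), even on \(\N_\infty\) (Example \ref{ex:descent}), but it can if some power of \(\sub\) sends every letter to a word containing that letter (Proposition \ref{prop:self}). The same proposition shows that \eqref{eq:Walton} has a continuum of ergodic measures. This corrects the count of two in the informal discussion of \cite[Section 4.1]{Wal26}, whose details are deferred there to future work with Sadun.

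Section \ref{sec:prereqs} fixes notation. In Section \ref{sec:general} we prove Theorem \ref{thm:general}, and relate the number of ergodic measures to the growth of superwords on arbitrary compact alphabets. Theorem \ref{thm:main} is proved in Section \ref{sec:finite}. Section \ref{sec:examples} contains the proof of Theorem \ref{thm:example} and the remaining examples.

\section{Prerequisites and notation}\label{sec:prereqs}

Our conventions are mostly those of \cite{MRW25,Wal26}.

\subsection{Substitutions and their subshifts}
An \textbf{alphabet} \(\A\) is a non-empty compact Hausdorff space, and a \textbf{substitution} is a continuous map \(\sub \colon \A \to \bigsqcup_{i \geq 1} \A^i\), extended to words by concatenation. We write \(\# u\) for the length of a word \(u\), and \(v \triangleleft u\) if \(v\) is a subword of \(u\). By compactness, \(L \coloneqq \max_a \# \sub(a)\) is finite. The words \(\sub^n(a)\) are the \textbf{\(n\)-superwords}, and we always assume that there are arbitrarily long superwords. The subshift \(X\) consists of those \(w \in \A^\Z\) whose finite subwords lie in the closure of the set of subwords of superwords. The left shift is denoted by \(\sigma\).

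We call \(\sub\) \textbf{irreducible} if no non-empty, closed, proper subset of \(\A\) is closed under substitution. It is \textbf{primitive} if, for each non-empty open \(U \subseteq \A\), every \(n\)-superword has a letter in \(U\) for some, and hence all large, \(n\). Primitivity passes to powers and implies irreducibility.

Measures are finite, positive and regular, and are identified with positive functionals, with the weak-\(\ast\) topology. Let \(\Inv\) be the cone of \(\sigma\)-invariant measures on \(X\), and \(\Inv_1\) its subset of probability measures. The \textbf{ergodic measures} are the extreme points of \(\Inv_1\). They are mutually singular, so by the Krein--Milman Theorem their number is \(\dim \Inv\). Here and below, the dimension of a cone is that of its linear span, taken in \(\N \cup \{\infty\}\). Note that a linear map which is injective on a convex cone is injective on its span.

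\subsection{The substitution operator}
Let \(K\) be the cone of non-negative functions in \(E = C(\A)\). We write \(\chi_U\) for the indicator function of \(U\), and \(\bbo = \chi_\A\). The formula \((Mf)(a) = \sum_{b \triangleleft \sub(a)} f(b)\), with letters counted with multiplicity, makes sense for arbitrary functions on \(\A\), and \((M^n \bbo)(a) = \# \sub^n(a)\). The sequences
\[
\lambda_n \coloneqq \min_{a \in \A} \# \sub^n(a), \qquad \Lambda_n \coloneqq \max_{a \in \A} \# \sub^n(a) = \|M^n\|
\]
are super- and submultiplicative, respectively. Thus \(r_- \coloneqq \lim_n \lambda_n^{1/n}\) and \(r = \lim_n \Lambda_n^{1/n}\) exist, and
\begin{equation}\label{eq:rates}
1 \leq \lambda_n \leq r_-^n \leq r^n \leq \Lambda_n .
\end{equation}
An \textbf{NLF} is a non-zero \(\ell \in K\) which is an eigenvector of \(M\). The operator \(T = M/r\) is \textbf{strongly power convergent} if \(T^n f\) converges uniformly for every \(f \in E\).

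\begin{lemma}\label{lem:facts}
Let \(\sub\) be irreducible. Then:
\begin{enumerate}
\item \(\lambda_n \to \infty\);
\item every superword occurs in an element of \(X\) and, for each \(n\), every element of \(X\) is a concatenation of \(n\)-superwords;
\item any NLF is strictly positive and spans the fixed space of \(T\);
\item for each non-zero \(f \in K\), some partial sum \(\sum_{j=0}^k M^j f\) is strictly positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is \cite[Proposition 4.27]{MRW25}. For (2), see \cite[Corollary 3.4]{Wal26} and \cite[Proposition 3.21]{MRW25}, and for (3) see \cite[Theorem 4.26]{MRW25} or \cite[Lemma 3.1]{Wal26}. In (4), the common zeros of the \(M^j f\), \(j \geq 0\), form a closed, proper subset which is closed under substitution. It is therefore empty, and compactness gives the claim.
\end{proof}

\subsection{Orbits of measures}
We let operators act on measures from the right, so that \((\mu M)(f) = \mu(Mf)\). For \(\mu \in K'\) we have
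\begin{equation}\label{eq:mass}
\mu(\bbo) \leq (\mu M)(\bbo) \leq L \mu(\bbo).
\end{equation}
An \textbf{orbit} is a sequence \(\mu = (\mu_n)_{n \in \Z}\) in \(K'\) with \(\mu_n = \mu_{n+1} T\) for all \(n\). One should think of \(r^{-n}\mu_n\) as recording the frequencies of \(n\)-superwords. The orbits form a cone \(\Orb\), which we order termwise. By \eqref{eq:mass}, every term of a non-zero orbit is non-zero, and the convex set \(\Orb_1 \coloneqq \{\mu \in \Orb \mid \mu_0(\bbo) = 1\}\) is compact in the product topology. We call its extreme points \textbf{extreme orbits}. If \(\mu\) is extreme and \(\mu' \in \Orb\) is dominated by a multiple of \(\mu\), then \(\mu'\) is itself a multiple of \(\mu\).

The \textbf{core} is \(D = \bigcap_n K' T^n\), and \(D_1\) is its subset of probability measures. By \eqref{eq:mass} and compactness, \(D = \{\mu_0 \mid \mu \in \Orb\}\), and so \(DT = D\). Passing to a power of \(\sub\) does not change \(D\). A \textbf{\(\theta\)-eigenmeasure} is a probability measure \(\mu\) on \(\A\) with \(\mu M = \theta \mu\). Every eigenmeasure belongs to \(D\).

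\section{Necessary and sufficient conditions for unique ergodicity}\label{sec:general}

In this section \(\sub\) is irreducible. For \(f \in E\), the function \(R_n f \coloneqq M^n f / M^n \bbo\) gives the averages of \(f\) over \(n\)-superwords.

\begin{lemma}\label{lem:ratios}
For \(f \in E\) and \(c \in \R\), we have \(R_n f \to c\) uniformly if and only if \(\mu(f) = c\) for all \(\mu \in D_1\).
\end{lemma}

\begin{proof}
The sets \(D_1^n \coloneqq \{\mu T^n \mid \mu \in K', \ \mu(T^n \bbo) = 1\}\) are non-empty and compact, and decrease to \(D_1\). The maximum of \(\mu(f)\) over \(D_1^n\) is \(\max R_n f\): it is no larger because \(T^n f \leq (\max R_n f) T^n \bbo\), and this value is attained at a multiple of some \(\delta_a T^n\). By compactness, \(\max R_n f\) decreases to \(\max_{\mu \in D_1} \mu(f)\). Apply this to \(f\) and to \(-f\).
\end{proof}

For \(\nu \in \Inv\), let \(\pi \nu \in K'\) be its image under the projection \(w \mapsto w_0\).

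\begin{proposition}\label{prop:Phi}
There is a continuous affine surjection \(\Phi \colon \Orb_1 \to \Inv_1\) with \(\pi \Phi(\mu) = \mu_0\). In particular, \(\pi(\Inv) = D\).
\end{proposition}

\begin{proof}
Let \(f \in C(\A^\Z)\). Writing \(u^\infty \in \A^\Z\) for the periodic repetition of a word \(u\), define \(f_n \in E\) by
\[
f_n(a) \coloneqq r^{-n} \sum_{0 \leq j < \# \sub^n(a)} f\bigl(\sigma^j (\sub^n(a))^\infty\bigr).
\]
Let \(\epsilon_n = \epsilon_n(f)\) be the least number such that
\begin{equation}\label{eq:block}
\Bigl| \sum_{j \in I} f(\sigma^j w) - r^n f_n(a) \Bigr| \leq \epsilon_n \, \# \sub^n(a)
\end{equation}
whenever \(w \in \A^\Z\) spells a superword \(\sub^n(a)\) on an interval \(I\). This is a seminorm in \(f\), bounded by \(2\|f\|\). If \(f\) depends only on the coordinates \(-k, \ldots, k\), then \(\epsilon_n \leq 4k\|f\|/\lambda_n\). Such functions are dense by the Stone--Weierstrass Theorem, so \(\epsilon_n \to 0\) for every \(f\). Cutting an \(n\)-superword into \(k\)-superwords gives
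\begin{equation}\label{eq:levels}
|f_n - T^{n-k} f_k| \leq \epsilon_k T^n \bbo \qquad (0 \leq k \leq n).
\end{equation}
Hence \(|\mu_n(f_n) - \mu_k(f_k)| \leq \epsilon_k\) for \(\mu \in \Orb_1\), and \(\Phi(\mu)(f) \coloneqq \lim_n \mu_n(f_n)\) exists uniformly in \(\mu\). Thus \(\Phi\) is continuous and affine, and each \(\Phi(\mu)\) is a positive functional. It is shift-invariant because \((f \circ \sigma)_n = f_n\). If \(f(w) = g(w_0)\) then \(f_n = T^n g\), so \(\pi\Phi(\mu) = \mu_0\). If \(f\) vanishes on \(X\), then \eqref{eq:block} and Lemma \ref{lem:facts}(2) give \(|f_n| \leq \epsilon_n T^n \bbo\), so \(\Phi(\mu)(f) = 0\). Therefore \(\Phi(\mu) \in \Inv_1\).

For surjectivity, fix \(\nu \in \Inv_1\) and \(f \in C(\A^\Z)\). Let \(f_n / T^n \bbo\) attain its maximum \(c_n\) at \(a_n\). Elements of \(X\) are concatenations of \(n\)-superwords, so by \eqref{eq:block} their time-averages of \(f\) of length \(N\) are at most \(c_n + \epsilon_n + O(1/N)\), uniformly over \(X\). Integrating gives \(\nu(f) \leq c_n + \epsilon_n\). Now put
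\[
\mu^{(n)}_k \coloneqq \frac{\delta_{a_n} T^{n-k}}{(T^n \bbo)(a_n)} \quad (k \leq n), \qquad \mu^{(n)}_k \coloneqq 0 \quad (k > n).
\]
By \eqref{eq:mass}, these sequences have a cluster point \(\mu\) as \(n \to \infty\), and \(\mu \in \Orb_1\). For \(0 \leq k \leq n\), Equation \eqref{eq:levels} gives \(\mu^{(n)}_k(f_k) \geq c_n - \epsilon_k \geq \nu(f) - \epsilon_n - \epsilon_k\). So \(\mu_k(f_k) \geq \nu(f) - \epsilon_k\) for all \(k \geq 0\), and \(\Phi(\mu)(f) \geq \nu(f)\). Thus no \(f\) separates \(\nu\) from the compact convex set \(\Phi(\Orb_1)\), which therefore contains \(\nu\).
\end{proof}

The next argument is a positive operator analogue of the theorem of Gottschalk and Hedlund \cite{GH55} on bounded cocycles, with irreducibility in place of minimality.

\begin{proposition}\label{prop:NLF}
If \(\inf_n d_n > 0\), then \(\sub\) has an NLF.
\end{proposition}

\begin{proof}
Let \(d = \inf_n d_n\). By \eqref{eq:rates}, we have \(d \leq T^n \bbo \leq 1/d\) for all \(n\). The averages \(\frac1n \sum_{j<n} T^j \bbo\) have a cluster point \(h\) in the compact space \([d,1/d]^\A\). Since \(T\) is continuous for pointwise convergence, \(Th = h\). The difficulty is that \(h\) need not be continuous.

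Let \(h^\ast\) be the least upper semicontinuous majorant of \(h\), and \(h_\ast\) its greatest lower semicontinuous minorant. Both take values in \([d,1/d]\). On each of the clopen sets where \(\# \sub\) is constant, \(M\) is a finite sum of compositions with continuous maps, so \(T\) preserves both kinds of semicontinuity. As \(Th_\ast \leq h \leq Th^\ast\), it follows that
\[
T h_\ast \leq h_\ast \qquad \text{and} \qquad h^\ast \leq T h^\ast .
\]
The upper semicontinuous function \(h^\ast / h_\ast\) attains a maximum \(\kappa\). Then \(g \coloneqq \kappa h_\ast - h^\ast\) is non-negative and lower semicontinuous, and its zero set is closed and non-empty. This set is closed under substitution, since \(Tg \leq g\), so \(g = 0\) by irreducibility. Hence \(h^\ast = \kappa h_\ast\) is continuous. Finally, \(h^\ast \leq Th^\ast = \kappa T h_\ast \leq \kappa h_\ast = h^\ast\), so \(h^\ast\) is an NLF.
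\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since \(\pi(\Inv) = D\), we have \(\dim \Inv \geq \dim D\). Suppose that \(\dim D < \infty\). Then \(T\) acts surjectively, and so bijectively, on the span of \(D\). An orbit is therefore determined by its term \(\mu_0\). By Proposition \ref{prop:Phi}, the map \(\pi\) is injective on \(\Inv\), and \(\dim \Inv = \dim D\). This proves the first assertion. In particular, \(X\) is uniquely ergodic if and only if \(D_1\) is a single point, and (1) follows from Lemma \ref{lem:ratios}.

If \(\ell\) is an NLF then \(\ell / \max \ell \leq T^n \bbo \leq \ell / \min \ell\), so \(\inf_n d_n > 0\). With Proposition \ref{prop:NLF}, this gives (2).

Given (2), part (3) is \cite[Theorem 1.1]{Wal26}, which we can now recover in a few lines. If \(\ell\) is an NLF then \(T^n f = \ell \cdot R_n f / R_n \ell\) and \(R_n \ell \geq \min \ell > 0\), so unique ergodicity implies strong power convergence, by (1). Conversely, let \(T\) be strongly power convergent. Then \(\ell = \lim_n T^n \bbo\) has norm at least \(1\), by \eqref{eq:rates}, so it is an NLF. By Lemma \ref{lem:facts}(3), each sequence \(T^n f\) converges to some \(c\ell\), and then \(R_n f \to c\) uniformly.
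\end{proof}

We turn to the growth of superwords. A gap between the slowest and fastest rates produces a whole interval of eigenvalues. This resembles the one-parameter families of quasi-stationary distributions that occur for absorbed Markov chains, see \cite{FKMP95} and the references there.

\begin{proposition}\label{prop:interval}
A \(\theta\)-eigenmeasure exists if and only if \(r_- \leq \theta \leq r\).
\end{proposition}

\begin{proof}
A \(\theta\)-eigenmeasure \(\mu\) has \(\theta^n = \mu(M^n \bbo) \in [\lambda_n, \Lambda_n]\), so the condition is necessary.

Let \(r_- \leq \theta \leq r\), and suppose that \(\theta f - Mf \geq \bbo\) for some \(f \in E\). If \(f \geq 0\), then \(f\) is strictly positive and \(Mf \leq (\theta - 1/\|f\|) f\), which gives \(r < \theta\). Otherwise \(g \coloneqq \max(-f,0)\) is non-zero. Wherever \(g > 0\) we have \(Mg \geq -Mf \geq \theta g + 1\), so \(Mg \geq (\theta + 1/\|g\|) g\) everywhere. The same inequality, with the same constant, holds for \(\sum_{j=0}^k M^j g\), which is strictly positive for large \(k\). This gives \(r_- > \theta\).

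Both cases are impossible, so the subspace \((\theta - M)E\) misses the open convex cone of strictly positive functions. By the Hahn--Banach Theorem, some non-zero positive functional vanishes on this subspace. Its normalisation is a \(\theta\)-eigenmeasure.
\end{proof}

We say that \(\sub\) has \textbf{regular growth with step \(q\)} if \(\# \sub^{n+q}(a) / \# \sub^n(a) \to r^q\) uniformly in \(a\). By Lemma \ref{lem:ratios}, applied to \(f = M^q \bbo\), this is equivalent to
\begin{equation}\label{eq:regular}
\mu(T^q \bbo) = \mu(\bbo) \quad \text{for all } \mu \in D .
\end{equation}
If it holds with step \(q\), then it holds with every multiple of \(q\).

\begin{corollary}\label{cor:regular}
If \(X\) has finitely many ergodic measures, then \(\sub\) has regular growth with some step \(q\). If \(X\) is uniquely ergodic, one may take \(q = 1\).
\end{corollary}

\begin{proof}
Eigenmeasures with distinct eigenvalues are linearly independent elements of \(D\), so \(r_- = r\) by Proposition \ref{prop:interval}. The cone \(D = \pi(\Inv)\) is generated by finitely many extreme rays, and these are permuted by \(T\), which acts as a linear automorphism of \(D\). Let \(q\) be the order of this permutation; in the uniquely ergodic case there is one ray and \(q = 1\). A probability measure \(\mu\) on an extreme ray satisfies \(\mu M^q = t\mu\) for some \(t\), and \(\lambda_{qn} \leq t^n \leq \Lambda_{qn}\) forces \(t = r^q\). So \(T^q\) fixes \(D\) pointwise, and \eqref{eq:regular} holds.
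\end{proof}

Call \(\sub\) \textbf{self-containing} if there is a \(k \in \N\) with \(a \triangleleft \sub^k(a)\) for all \(a \in \A\). For such substitutions we can use a device of Choquet and Deny \cite{CD60}, applied to the heat equation in \cite{KT85}: an extreme solution which dominates a multiple of its own translate is proportional to that translate.

\begin{proposition}\label{prop:self}
Let \(\sub\) be self-containing. If \(r_- = r\), then \(\sub\) has regular growth. If \(r_- < r\), then \(X\) has at least continuum many ergodic measures.
\end{proposition}

\begin{proof}
We have \(M^k f \geq f\) for \(f \in K\), so every orbit satisfies \(\mu_{n+k} \leq r^k \mu_n\). If \(\mu\) is extreme, the orbit \((\mu_{n+k})_n\) is therefore a multiple of \(\mu\). Thus \(\mu_0 M^k = t \mu_0\) for some \(t = t(\mu)\), which must lie in \([r_-^k, r^k]\). If \(r_- = r\), the Krein--Milman Theorem gives \eqref{eq:regular} with \(q = k\).

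Now let \(\theta \in [r_-, r]\) and \(f \coloneqq (M^k - \theta^k)^2 \bbo\). Extreme orbits have \(\mu_0(f) = (t(\mu) - \theta^k)^2\), so \(\mu_0(f) \geq 0\) on all of \(\Orb_1\). Hence the continuous affine function \(\nu \mapsto (\pi\nu)(f)\) is non-negative on \(\Inv_1\). It vanishes somewhere, because \(\pi(\Inv_1) = D_1\) contains a \(\theta\)-eigenmeasure, and so it vanishes at an ergodic measure \(\nu_\theta\). The set \(\Phi^{-1}(\nu_\theta)\) is a non-empty closed face of \(\Orb_1\), so contains an extreme orbit \(\mu\), and \(t(\mu) = \theta^k\). Thus \((\pi \nu_\theta)(M^k \bbo) = \theta^k\), and the \(\nu_\theta\) are distinct.
\end{proof}

\section{Alphabets with finitely many accumulation points}\label{sec:finite}

In this section \(\sub\) is primitive, and the accumulation points of \(\A\) are \(\infty_1, \ldots, \infty_m\), with \(m \geq 1\). All isolated letters occur in the superwords of any one letter, so \(\A\) is countably infinite. A measure is then a summable family of point masses, and \((\mu T)(f) = \mu(Tf)\) for every bounded \(f\).

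By analogy with the terminology for infinite matrices \cite{VJ67}, we call \(\sub\) \textbf{recurrent} if \eqref{eq:recurrent} holds, and \textbf{transient} otherwise. An isolated letter \(b\) occurs in all \(k\)-superwords for some \(k\), and then
\begin{equation}\label{eq:isolated}
\lambda_n \leq \# \sub^n(b) \leq \lambda_{n+k} .
\end{equation}
So the function \(G \coloneqq \sum_{n \geq 0} T^n \bbo\) is infinite everywhere in the recurrent case, and finite at every isolated letter in the transient case.

Our aim is to bound \(\dim D\). Passing to a power of \(\sub\) preserves \(D\) and regular growth. It also preserves recurrence and transience, since \(\lambda_n \leq \lambda_{n+1} \leq L \lambda_n\). We may therefore assume that \emph{some isolated letter \(p\) occurs in \(\sub(a)\) for every \(a \in \A\)}, and that regular growth, when it holds, has step \(1\).

\subsection{Mass arriving from the accumulation points}
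We compare \(\sub\) with a finite matrix, in the spirit of the reductions of \cite[Section 5]{Wal26}. Let \(Q_{ij}\) be the number of occurrences of \(\infty_j\) in \(\sub(\infty_i)\). Then \((Q^n \bbo)_i \leq \# \sub^n(\infty_i)\), so the spectral radius of \(Q\) is at most \(r\).

Choose disjoint clopen neighbourhoods \(W_j\) of the \(\infty_j\) which contain none of the isolated letters of the words \(\sub(\infty_i)\). In particular, they do not contain \(p\). The function \(M\chi_{W_j}\) is continuous, integer-valued and equal to \(Q_{ij}\) at \(\infty_i\). So there are clopen neighbourhoods \(U_i \subseteq W_i\) of the \(\infty_i\) with
\begin{equation}\label{eq:Q}
M \chi_{U_j} \leq Q_{ij} \quad \text{on } U_i, \text{ for all } i, j.
\end{equation}
Write \(U_J \coloneqq \bigcup_{j \in J} U_j\) for a set of indices \(J\), and \(U\) for the union of all the \(U_j\). The complement \(B \coloneqq \A \setminus U\) is a finite set of isolated letters containing \(p\). Define \(Sf \coloneqq T(\chi_U f)\), so that \(\mu S\) is the restriction of \(\mu T\) to \(U\).

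Let \(\mu \in \Orb\). Then \(\mu_n = \mu_n|_B + \mu_{n+1} S\), so \(\mu_{n+k} S^k\) decreases with \(k\), and converges in norm to a measure \(\eta_n\). This gives a Riesz decomposition, as in potential theory:
\begin{equation}\label{eq:Riesz}
\mu_n = \eta_n + \sum_{j \geq 0} (\mu_{n+j}|_B) S^j , \qquad \eta_n = \eta_{n+1} S .
\end{equation}
We call \(\eta = (\eta_n)_{n \in \Z}\) the \textbf{incoming part} of \(\mu\). It is carried by \(U\), and represents the letters with no ancestor in \(B\). Let \(\beta_n \coloneqq (\eta_{n+1} T)|_B\). Iterating \(\eta_{n+1} T = \eta_n + \beta_n\) gives, for \(k \geq 0\),
\begin{equation}\label{eq:entry}
\eta_n + \sum_{j=0}^{k-1} \beta_{n+j} T^j = \eta_{n+k} T^k \leq \mu_n .
\end{equation}
Since \(p\) occurs in every \(1\)-superword, we also have
\begin{equation}\label{eq:beta}
\beta_n \geq r^{-1} \eta_{n+1}(\bbo) \, \delta_p , \qquad \beta_n(\bbo) \leq L \, \eta_{n+1}(\bbo).
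\end{equation}

Suppose that \(\eta \neq 0\), and let \(J\) be the set of \(j\) with \(\eta_n(U_j) > 0\) for some \(n\). Make \(J\) a directed graph, with an edge from \(i\) to \(j\) when \(Q_{ij} > 0\). A strongly connected component \(C\) is \textbf{initial} if no edge enters it from \(J \setminus C\). Every vertex can be reached from an initial component.

\begin{lemma}\label{lem:persist}
Let \(\eta \neq 0\), and let \(C\) be an initial component. There are \(c > 0\) and functions \(v_0 \geq v_1 \geq \cdots\) in \(K\), vanishing outside \(U_C\) and with \(v_k \leq T^k \bbo\), such that for each \(k\) we have \(\eta_n(v_k) \geq c\) for all sufficiently large \(n\).
\end{lemma}

\begin{proof}
The submatrix \(Q_C\) indexed by \(C\) is irreducible, or the \(1 \times 1\) zero matrix, and has spectral radius at most \(r\). By the Perron--Frobenius Theorem there is an \(x \in (0,1]^C\) with \(Q_C x \leq r x\). Put
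\[
v_0 \coloneqq \sum_{i \in C} x_i \chi_{U_i}, \qquad v_{k+1} \coloneqq \chi_{U_C} \cdot T v_k .
\]
Then \(v_1 \leq v_0\) by \eqref{eq:Q}. By induction, the sequence decreases and \(v_k \leq T^k \bbo\). Since \(C\) is initial, \eqref{eq:Q} also shows that \(Tv_k\) vanishes on \(U_{J \setminus C}\). As \(\eta_{n+1}\) is carried by \(U_J\), we get
\[
\eta_{n+1}(v_{k+1}) = \eta_{n+1}(T v_k) = \eta_{n+1}(S v_k) = \eta_n(v_k).
\]
Choose \(N\) with \(c \coloneqq \eta_N(v_0) > 0\). For \(n \geq N + k\), we have \(\eta_n(v_k) \geq \eta_n(v_{n-N}) = c\).
\end{proof}

\subsection{The recurrent case}

\begin{proposition}\label{prop:recurrent}
If \(\sub\) is recurrent, then \(\dim D = 1\).
\end{proposition}

\begin{proof}
For any orbit \(\mu\), Equations \eqref{eq:entry} and \eqref{eq:beta} give
\[
\sum_{j \geq 0} \eta_{j+1}(\bbo) \, (T^j \bbo)(p) \leq r \mu_0(\bbo) < \infty .
\]
If \(\eta \neq 0\) then \(\liminf_{n \to \infty} \eta_n(\bbo) > 0\) by Lemma \ref{lem:persist}, contradicting \(G(p) = \infty\). So every orbit has zero incoming part.

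Let \(\mu\) be an extreme orbit. For all large \(k\) we have \(b \triangleleft \sub^k(b)\) for every \(b \in B\), so \(\mu_{n+k}|_B \leq r^k \mu_n|_B\) for all \(n\). By \eqref{eq:Riesz} with \(\eta = 0\), it follows that \(\mu_{n+k} \leq r^k \mu_n\). Thus \((\mu_{n+k})_n\) is a positive multiple of \(\mu\). Using two consecutive values of \(k\), we find that \(\mu_n = t^n \mu_0\) for some \(t > 0\) and all \(n \in \Z\).

Let \(\mu'\) be another extreme orbit, with ratio \(t'\), and assume without loss of generality that \(t \leq t'\). By primitivity, \(\mu'_0\) gives positive mass to every isolated letter, so \(\mu_0|_B \leq \kappa \mu'_0|_B\) for some \(\kappa\). Then \eqref{eq:Riesz} gives \(\mu_0 \leq \kappa \mu'_0\). Applying \(T^n\) and taking masses, \(t^{-n} \leq \kappa (t')^{-n}\) for all \(n \geq 0\), so \(t = t'\). Hence \(\mu \leq \kappa \mu'\), and \(\mu = \mu'\) by extremality. By the Krein--Milman Theorem, \(\Orb_1\) is a single point.
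\end{proof}

\subsection{The transient case}
Now let \(\sub\) be transient. The set \(Z \coloneqq \{a \in \A \mid G(a) = \infty\}\) consists of accumulation points, and \(T^n \bbo \to 0\) pointwise outside \(Z\). The key step is that, under regular growth, no orbit can avoid \(Z\).

\begin{lemma}\label{lem:avoid}
Suppose that \(\sub\) is transient and has regular growth. If \(\mu \in \Orb\) and \(\mu_n(Z) = 0\) for all \(n\), then \(\mu = 0\).
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:regular} with \(q = 1\), we may scale \(\mu\) so that every \(\mu_n\) is a probability measure. The numbers \(g_j \coloneqq \max_{b \in B} (T^j \bbo)(b)\) are summable. Apply \(T^k\) to \eqref{eq:Riesz} at the index \(n+k\), and take masses. Since \(S \leq T\), this gives
\[
1 \leq (\eta_{n+k} T^k)(\bbo) + \sum_{j \geq k} g_j .
\]
Using \eqref{eq:entry} and \eqref{eq:beta}, and letting \(k \to \infty\), we obtain
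\begin{equation}\label{eq:supply}
1 \leq \eta_n(\bbo) + L \sum_{j \geq 0} g_j \, \eta_{n+j+1}(\bbo) \qquad (n \in \Z).
\end{equation}
In particular \(\eta \neq 0\), so the graph \(J\) is defined.

We claim that \(\sup_{n \geq 0} r^{-n} (Q^n \bbo)_j < \infty\) for each \(j \in J\). Choose an initial component \(C\) from which \(j\) can be reached, and take \(c\) and \(v_k\) from Lemma \ref{lem:persist}. Let \(\xi \in D_1\) be a cluster point of \(\mu_n\) as \(n \to +\infty\). Since \(\mu_n \geq \eta_n\) and \(v_k\) is continuous, \(\xi(v_k) \geq c\) for every \(k\). So \(\xi(\inf_k v_k) \geq c\) by monotone convergence. The function \(\inf_k v_k\) vanishes outside \(Z \cap U_C\), and hence \(\xi(\{\infty_i\}) > 0\) for some \(i \in C\). By \eqref{eq:regular} we have \(\xi(T^n \bbo) = 1\) for all \(n \geq 0\), so
\[
r^{-n} (Q^n \bbo)_i \leq (T^n \bbo)(\infty_i) \leq 1/\xi(\{\infty_i\}).
\]
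If \(j\) is reached from \(i\) in \(e\) steps then \((Q^n \bbo)_j \leq (Q^{n+e} \bbo)_i\), which proves the claim.

By \eqref{eq:Q} and induction, \(S^n \bbo \leq r^{-n} (Q^n \bbo)_j\) on \(U_j\) for every \(j\). So the functions \(S^n \bbo\) are uniformly bounded on \(U_J\). They tend to zero outside \(Z\), and \(\eta_0\) is carried by \(U_J \setminus Z\). By dominated convergence, \(\eta_{-n}(\bbo) = \eta_0(S^n \bbo) \to 0\) as \(n \to \infty\). Since every \(\eta_n(\bbo) \leq 1\) and \(\sum_j g_j < \infty\), the right-hand side of \eqref{eq:supply} tends to \(0\) as \(n \to -\infty\), a contradiction.
\end{proof}

\begin{proposition}\label{prop:transient}
If \(\sub\) is transient and has regular growth, then \(\dim D \leq \# Z \leq m\).
\end{proposition}

\begin{proof}
Since \(G = \bbo + TG\), a letter outside \(Z\) substitutes to letters outside \(Z\). So every orbit \(\mu\) satisfies
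\begin{equation}\label{eq:Z}
\mu_n|_Z = \bigl((\mu_{n+1}|_Z) T\bigr)|_Z .
\end{equation}
It follows that the measures \((\mu_{n+k}|_Z) T^k \leq \mu_n\) increase with \(k\). Their norm limits \(\widetilde{\mu}_n\) form an orbit, with \(\mu_n|_Z \leq \widetilde{\mu}_n \leq \mu_n\). The orbit \(\mu - \widetilde{\mu}\) gives no mass to \(Z\), so it is zero by Lemma \ref{lem:avoid}. Thus the linear map \(\mu \mapsto (\mu_n|_Z)_{n \in \Z}\) is injective on \(\Orb\).

By \eqref{eq:Z}, its values are two-sided sequences in \(\R^Z\) satisfying \(y_n = y_{n+1} H\), for a fixed square matrix \(H\). All terms of such a sequence lie in the eventual range of \(H\), on which \(H\) is invertible, so the sequence is determined by \(y_0\). Hence \(\dim D \leq \dim \Orb \leq \# Z\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:general}, applied to the original substitution, the number of ergodic measures is \(\dim D\). So (3) implies (2) by Propositions \ref{prop:recurrent} and \ref{prop:transient}. Trivially (2) implies (1), and (1) implies (3) by Corollary \ref{cor:regular}. That corollary gives \(q = 1\) in the uniquely ergodic case, which completes the statement for \(m = 1\). The final statement is Proposition \ref{prop:recurrent}.
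\end{proof}

\section{A uniquely ergodic substitution on \(\N_\infty\) with no natural length function}\label{sec:examples}

The substitution \eqref{eq:critical} has natural lengths \(a + 1\) on its finite letters, but these are unbounded. We use them much as the `scores' are used in \cite[Theorem 4.1]{Wal26}. The difference is that their inflation factor is exactly \(2\), the number of copies of \(\infty\) in \(\sub(\infty) = 0 \infty \infty\).

\begin{proof}[Proof of Theorem \ref{thm:example}]
The letter \(0\) occurs in \(\sub(a)\) for all \(a \geq 1\), and every \(\sub(a)\) contains \(a + 1 \geq 1\). So \(0\) occurs in all \(2\)-superwords, and \(b \in \N_0\) occurs in all \((b+2)\)-superwords. As \(\N_0\) is dense, \(\sub\) is primitive.

Finite letters substitute to finite letters, so \(M\) acts on functions on \(\N_0\). For \(s(a) \coloneqq a+1\), we have
\begin{equation}\label{eq:moments}
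Ms = 2s, \qquad M(s^2) \leq 2s^2 - 2s + 6 .
\end{equation}
Indeed, for \(a \geq 1\) the left-hand sides are \(1 + (s-2) + (s+1)\) and \(1 + (s-2)^2 + (s+1)^2\), where the middle terms vanish at \(a = 1\). At \(a = 0\) they are \(2\) and \(4\).

Put \(u_n \coloneqq 2^{-n} \# \sub^n(0)\). Then \(u_n \leq 2^{-n} (M^n s)(0) = 1\). Apart from an initial \(0\), each \(\sub(a)\) has at most two letters, so \(\Lambda_{n+1} \leq 2\Lambda_n + 2^n\) and \(\Lambda_n \leq (1 + n/2) 2^n\). Since \(\# \sub^n(\infty) \geq 2^n\), we have \(r = 2\).

Applying \(T^j\) to \eqref{eq:moments} and evaluating at \(0\) gives
\[
(T^{j+1} s^2)(0) \leq (T^j s^2)(0) - 1 + 3u_j .
\]
Sum this over \(j < n\). Since \((T^n s^2)(0) \geq (T^n s)(0) = 1 = s^2(0)\), we find that \(\sum_{j<n} u_j \geq n/3\). Thus \(G(0) = \infty\), so \eqref{eq:recurrent} holds by \eqref{eq:isolated}, and \(X\) is uniquely ergodic by Theorem \ref{thm:main}.

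On the other hand, \(\# \sub^{n+1}(\infty) = 2 \, \# \sub^n(\infty) + \# \sub^n(0)\), so
\[
2^{-n} \# \sub^n(\infty) = 1 + \frac12 \sum_{j<n} u_j \geq 1 + \frac{n}{6} .
\]
As \(u_n \leq 1\), this gives \(d_n \leq 6/(n+6)\). The remaining claims follow from Theorem \ref{thm:general}.
\end{proof}

\subsection{Discussion, and further examples}
The letter frequencies of \eqref{eq:critical} are explicit. With \(\varphi\) the golden mean, the probability measure \(\mu(\{a\}) = \varphi^{-a-2}\) on \(\N_0\) is a \(2\)-eigenmeasure, because \(\varphi + \varphi^{-2} = 2\) and \(3\varphi^{-2} = 1 + \varphi^{-4}\). It is therefore the unique element of \(D_1\). Deleting the \(0\) from \(\sub(1)\) changes the picture completely.

\begin{corollary}
The subshift of Walton's substitution \eqref{eq:Walton} has continuum many ergodic measures.
\end{corollary}

\begin{proof}
For every letter \(a\) we have \(a+2 \triangleleft \sub^2(a)\) and \(a \triangleleft \sub(a+2)\), so \(\sub\) is self-containing. By \cite[Theorem 4.1]{Wal26}, it is primitive, with \(\# \sub^n(0) = O((39/20)^n)\) and \(\# \sub^n(\infty) \geq 2^n\). So \(r_- < r\), and Proposition \ref{prop:self} applies. There can be no more than continuum many measures, as \(X\) is compact and metrisable.
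\end{proof}

The last two examples show that conditions (2) and (3) of Theorem \ref{thm:main} are sharp.

\begin{example}\label{ex:sharp}
We construct a primitive substitution with \(m\) accumulation points and exactly \(m\) ergodic measures. Choose \(t \in \N\) with \(2^{t+1} \geq 10m\). The alphabet is the disjoint union of letters \(c_0, \ldots, c_t\) and \(m\) copies \(\{a_i \mid a \in \N_\infty\}\) of \(\N_\infty\), for \(1 \leq i \leq m\). Let
\[
\sub =
\begin{cases}
c_0 \mapsto c_1 \mapsto \cdots \mapsto c_t \mapsto 0_1 \cdots 0_m , & \\
0_i \mapsto c_0 \ 1_i , & \\
a_i \mapsto c_0 \ (a-1)_i \ (a-1)_i \ (a+1)_i & \text{for squares } a \in \N, \\
a_i \mapsto c_0 \ (a-1)_i \ a_i \ (a+1)_i & \text{for other } 1 \leq a \leq \infty .
\end{cases}
\]
This is continuous. Every letter produces \(c_0\) within \(t+2\) steps, and \(c_0\) produces every isolated letter. Since \(c_0\) reproduces itself after both \(t+2\) and \(t+3\) steps, \(\sub\) is primitive. It is self-containing, with \(k = 2(t+2)\).

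Define \(\Delta_1 = 10\), and let \(\Delta_{a+1}\) be \(2\Delta_a - 2\) if \(a\) is a square and \(\Delta_a - 2\) otherwise. By induction \(\Delta_{k^2} = 4k+6\), and so every \(\Delta_a \geq 10\). Put \(s(c_j) = 2^j\) and \(s(a_i) = 10 + \Delta_1 + \cdots + \Delta_a\) for \(a \in \N_0\). On the isolated letters, which are closed under substitution, we have
\begin{equation}\label{eq:Lyapunov}
s \geq 1, \qquad Ms \leq 3s - 1 .
\end{equation}
The second inequality is an equality at \(a_i\) for \(a \geq 1\), reads \(21 \leq 29\) at \(0_i\), and follows from \(2^{j+1} \leq 3 \cdot 2^j - 1\) at \(c_j\). Thus \(\# \sub^n(c_j) = O(3^n)\), so \(\Lambda_{n+1} \leq 3\Lambda_n + O(3^n)\) and \(r \leq 3\).

On a run of \(N\) consecutive non-squares, the matrix of \(M\) is tridiagonal with all three diagonals equal to \(1\), and has spectral radius \(1 + 2\cos(\pi/(N+1))\). There are arbitrarily long runs, so \(r_- \geq 3\) by \eqref{eq:isolated}. Hence \(r_- = r = 3\). By Proposition \ref{prop:self} and Theorem \ref{thm:main}, there are at most \(m\) ergodic measures.

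Finally, iterating \eqref{eq:Lyapunov} gives \(G \leq 3s\) on the isolated letters. So the \(m\) measures
\[
\delta_{\infty_i} + \frac13 \sum_{n \geq 0} \delta_{c_0} T^n
\]
are finite. They are fixed by \(T\) and linearly independent, so \(\dim D = m\). In particular, the case \(m = 1\) is uniquely ergodic and transient, so \eqref{eq:recurrent} is not necessary for unique ergodicity.
\end{example}

\begin{example}\label{ex:descent}
Take \(m = 1\) above and drop the subscript \(i\). Adjoin isolated letters \(b_1, b_2, \ldots\) converging to \(\infty\), so that the alphabet is again homeomorphic to \(\N_\infty\), and write \(b_0 \coloneqq c_0\). For \(k \in \N\), set
\[
b_k \mapsto c_0 \ b_{k-1} \ b_{k-1} \ b_{k-1}, \qquad k^2 \mapsto c_0 \ (k^2-1) \ b_k \ (k^2+1),
\]
and keep the other rules. The substitution is still continuous and primitive. With \(s(b_k) \coloneqq k+1 \leq s(k^2-1)\), Equation \eqref{eq:Lyapunov} still holds. As before, \(r_- = r = 3\) and the numbers \(u_j \coloneqq (T^j \bbo)(c_0)\) are summable. By induction on \(n\),
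\[
(T^{n+q} \bbo)(b_n) = u_q + \frac13 \sum_{j=q}^{n+q-1} u_j \qquad (n, q \geq 0).
\]
This is at least \(1\) when \(q = 0\), and at most \(1/2\) for all \(n\) once \(q\) is large. So regular growth fails for all large steps, and hence for every step. By Theorem \ref{thm:main}, the subshift has infinitely many ergodic measures, although \((\# \sub^n(a))^{1/n} \to 3\) uniformly over the alphabet.
\end{example}

\begin{thebibliography}{BKKW24}

\bibitem[BKKW24]{BKKW24}
S.~Bezuglyi, O.~Karpel, J.~Kwiatkowski and M.~Wata, \emph{Inverse limit method for generalized Bratteli diagrams and invariant measures}, arXiv:2404.14654 (2024).

\bibitem[BKMS10]{BKMS10}
S.~Bezuglyi, J.~Kwiatkowski, K.~Medynets and B.~Solomyak, \emph{Invariant measures on stationary Bratteli diagrams}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 973--1007.

\bibitem[CD60]{CD60}
G.~Choquet and J.~Deny, \emph{Sur l'\'{e}quation de convolution \(\mu = \mu \ast \sigma\)}, C. R. Acad. Sci. Paris \textbf{250} (1960), 799--801.

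\bibitem[DFMV24]{DFMV24}
W.~Domingos, S.~Ferenczi, A.~Messaoudi and G.~Valle, \emph{Invariant measures for substitutions on countable alphabets}, Ergodic Theory Dynam. Systems \textbf{44} (2024).

\bibitem[DOP18]{DOP18}
F.~Durand, N.~Ormes and S.~Petite, \emph{Self-induced systems}, J. Anal. Math. \textbf{135} (2018), 725--756.

\bibitem[Fer06]{Fer06}
S.~Ferenczi, \emph{Substitution dynamical systems on infinite alphabets}, Ann. Inst. Fourier \textbf{56} (2006), 2315--2343.

\bibitem[FKMP95]{FKMP95}
P.~A.~Ferrari, H.~Kesten, S.~Mart\'{\i}nez and P.~Picco, \emph{Existence of quasi-stationary distributions. A renewal dynamical approach}, Ann. Probab. \textbf{23} (1995), 501--521.

\bibitem[FS14]{FS14}
N.~P.~Frank and L.~Sadun, \emph{Fusion tilings with infinite local complexity}, Topology Proc. \textbf{43} (2014), 235--276.

\bibitem[GH55]{GH55}
W.~H.~Gottschalk and G.~A.~Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc. Colloq. Publ. \textbf{36}, 1955.

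\bibitem[KT85]{KT85}
A.~Kor\'{a}nyi and J.~C.~Taylor, \emph{Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces}, Proc. Amer. Math. Soc. \textbf{94} (1985), 273--278.

\bibitem[MRW25]{MRW25}
N.~Ma\~{n}ibo, D.~Rust and J.~J.~Walton, \emph{Substitutions on compact alphabets}, J. Lond. Math. Soc. (2) \textbf{111} (2025); arXiv:2204.07516.

\bibitem[VJ67]{VJ67}
D.~Vere-Jones, \emph{Ergodic properties of nonnegative matrices. I}, Pacific J. Math. \textbf{22} (1967), 361--386.

\bibitem[Wal26]{Wal26}
J.~J.~Walton, \emph{Unique ergodicity, and not, for primitive substitutions on compact alphabets containing isolated points}, arXiv:2609.07550 (2026).

\end{thebibliography}

\end{document}
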